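\documentclass{amsart}

\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}
\usepackage{amssymb}

\newcommand*{\U}{\smallsmile}
\newcommand*{\pp}{\mathrel{\prec\!\!\prec}}
\newcommand*{\qq}{\mathrel{\succ\!\!\succ}}
\newcommand*{\src}{\mathsf{s}}
\newcommand*{\rng}{\mathsf{r}}
\newcommand*{\down}{{\downarrow}}
\newcommand*{\apart}{\mathrel{\#}}

\numberwithin{equation}{section}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}

\title[A Short Proof of Locally Hausdorff Stone Duality]{A Short Proof of Non-Commutative Locally Compact Locally Hausdorff Stone Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
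We give a short self-contained proof of the Bice--Starling duality between $\cup$-\'etale bases of groupoids and $\simeq$-basic inverse semigroups, together with its commutative version and its functoriality. Points are obtained directly from the axioms, after which the same compactness arguments serve both directions of the duality.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

Stone duality \cite{Sto36} has been carried over to \'etale groupoids and inverse semigroups in two main ways. One keeps the spaces zero-dimensional, as in \cite{Exe10} and \cite{Law12}. The other admits infinite joins, as in \cite{Res07} and \cite{LL13}. Bice and Starling \cite{BS19} showed that both restrictions can be avoided. They characterized suitable bases of locally compact locally Hausdorff \'etale groupoids by finitely many first order axioms.

Their proof is long, largely because many facts are established twice. They are proved topologically for a given basis, and again order theoretically for an abstract poset, in preparation for constructing its points. Our aim is to remove this duplication. The points can be constructed straight from the distributivity axiom, and from then on the abstract poset \emph{is} a basis. As a result, we need no order theoretic property of the Hausdorff relation $\U$ beyond reflexivity. We also never have to show that products preserve joins or the rather below relation $\prec$.

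The closest earlier simplification is due to Bice \cite{Bic21}, who treats $\vee$-semilattices and bases closed under all finite unions, in the spirit of Hofmann--Lawson duality \cite{HL78}. From there we take the use of round prime filters, found as complements of maximal ideals, and the construction of compact sets from decreasing sequences. That paper does not cover partial joins, the relation $\U$ or semigroups. Its prime filter argument also forms joins that need not exist here, so we replace it with an argument modelled on relative annihilators in distributive lattices \cite{Man70}. In another direction, \cite{BS21} obtains a duality for more general structures, using the heavier machinery of locally tight filters.

\subsection*{Outline}

After giving the axioms in \S\ref{secPosets}, we introduce round bases in \S\ref{secBases} and translate $\prec$ and $\U$ into topology, adapting arguments from \cite{BS19}. We then show in Proposition \ref{Unions} that the union axioms are equivalent to the join axioms. This one application of the tube lemma handles both directions of the duality, for spaces and groupoids alike.

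The points are constructed in \S\ref{secFilters}, and morphisms are dealt with in \S\ref{secFunctoriality}. For inverse semigroups, all that remains is to see that $a\mapsto a^{-1}a$ is an isomorphism for $\leq$ and $\prec$ on each principal down-set. We prove this in \S\ref{secSemigroups} and read off the groupoid structure in \S\ref{secGroupoids}. The product of filters used there comes from \cite{Len08} and \cite{LMS13}, and testing a filter on its source is a device found in \cite{LL13}.

We assume only Zorn's lemma, textbook point-set topology and the elementary properties of inverse semigroups. No result from the papers above is used without proof.

\subsection*{Summary}

The following three theorems make up the duality of \cite{BS19}, the second being its main result. All the terms are defined below.

\begin{thm*}
Up to isomorphism, the $\U$-basic posets are exactly the $\cup$-bases of topological spaces. Such a space is locally compact and locally Hausdorff, and is homeomorphic to the $\prec$-ultrafilter space of the basis. In the basis, $\prec$ is compact containment and $a\U b$ means that $a\cup b$ is Hausdorff.
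\end{thm*}

\begin{proof}
A $\cup$-basis is a round basis and a $\U$-basic poset, by Corollary \ref{UBases}. Theorem \ref{Dictionary} then identifies the relations and recovers the space. The converse is Theorem \ref{Representation}.
\end{proof}

\begin{thm*}
Up to isomorphism, the $\simeq$-basic semigroups are exactly the $\cup$-\'etale bases of groupoids. Such a groupoid is \'etale, locally compact and locally Hausdorff, and is isomorphic as a topological groupoid to the $\prec$-ultrafilter groupoid of the basis. The relations $\prec$ and $\U$ have the same meaning as above.
\end{thm*}

\begin{proof}
A $\cup$-\'etale basis is a round basis and a $\simeq$-basic semigroup, by Theorem \ref{EtaleBases}, so Theorem \ref{Dictionary} applies again. The groupoid is recovered in Corollary \ref{Recovery}. The converse is Theorem \ref{SemigroupRep}.
\end{proof}

\begin{thm*}
Every basic morphism induces a continuous map with open domain, and every such map is induced by exactly one basic $\vee$-morphism. For groupoids, the partial functors correspond to the $\vee$-morphisms that preserve products and inverses.
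\end{thm*}

\begin{proof}
See Theorem \ref{Morphisms} and Proposition \ref{Functors}.
\end{proof}

\section{Basic Posets}\label{secPosets}

\begin{center}
\textbf{Throughout, $S$ is a poset with a minimum $0$.}
\end{center}
We write $a\perp b$ if $0$ is the only common lower bound of $a$ and $b$. We let $\down m=\{a:a\leq m\}$ and denote the upward closure of $U\subseteq S$ by $U^\leq$.

\subsection{Relations}

\begin{dfn}
We say $a$ is \emph{rather below} $b$, written $a\prec b$, if $a\leq b$ and, for every $c\geq b$, there is $d\perp a$ such that $\{b,d\}$ has an upper bound and all its upper bounds lie above $c$. The \emph{Hausdorff} relation is given by
\[a\U b\qquad\Leftrightarrow\qquad\forall a'\prec a\ \ \forall b'\prec b\ \ \exists c\prec a,b\ \ \forall c'\prec a',b'\ \ (c'\prec c).\]
\end{dfn}

Both relations are defined from $\leq$, so order isomorphisms preserve them. Directly from the definition, $a\leq a'\prec b'\leq b$ implies $a\prec b$, which we use without comment. Taking $c=a'$ shows that $\U$ is reflexive.

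We call $S$ a \emph{conditional $\vee$-semilattice} if each pair with an upper bound has a join. In that case
\begin{equation}\label{RB}\tag{Rather Below}
a\prec b\qquad\Leftrightarrow\qquad a\leq b\ \text{ and }\ \forall c\geq b\ \exists d\perp a\ (c\leq d\vee b).
\end{equation}

\subsection{Axioms}

\begin{dfn}
We call $S$ \emph{$\succ$-round} if each $a\in S$ has some $b\succ a$. We call $S$ \emph{$\prec$-distributive} if, for all $a$ and all existing joins $b\vee c$,
\begin{equation}\label{Dist}\tag{Distributivity}
a\leq b\vee c\quad\Leftrightarrow\quad\forall a'\prec a\ \exists b'\prec b\ \exists c'\prec c\ (a'\prec b'\vee c'\prec a).
\end{equation}
A \emph{basic} poset is a $\succ$-round $\prec$-distributive conditional $\vee$-semilattice. A \emph{$\U$-basic} poset is a $\prec$-distributive poset in which
\begin{equation}\label{UJoins}\tag{$\U$-Joins}
a\vee b\text{ exists}\qquad\Leftrightarrow\qquad\exists a',b'\ (a\prec a'\U b'\succ b).
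\end{equation}
\end{dfn}

\begin{prp}\label{Basic}
Every $\U$-basic poset is basic, and every basic poset satisfies
\begin{align}
\label{Int}\tag{Interpolation}a\prec b\qquad&\Rightarrow\qquad\exists x\ (a\prec x\prec b).\\
\label{App}\tag{Approximation}\forall a\prec b\ (a\leq c)\qquad&\Rightarrow\qquad b\leq c.
\end{align}
\end{prp}

\begin{proof}
As $a\vee a$ exists, \eqref{UJoins} makes $S$ $\succ$-round. If $a,b\leq c$, take $c'\succ c$. Then $a\prec c'\U c'\succ b$, so $a\vee b$ exists.

For \eqref{Int}, apply \eqref{Dist} to $b\leq b\vee b$. For \eqref{App}, given $a\prec b$, interpolate $a\prec x\prec y\prec b$. By hypothesis $y\leq c$, so $x\prec c$ and $a\prec x\vee x\prec b$. Thus $b\leq c\vee c$, by the $\Leftarrow$ part of \eqref{Dist}.
\end{proof}

\begin{dfn}
A \emph{filter} is a non-empty, upward closed, downward directed subset $U\subseteq S$. It is \emph{proper} if $0\notin U$, and a \emph{$\prec$-filter} if each $u\in U$ has some $v\in U$ with $v\prec u$. A \emph{$\prec$-ultrafilter} is a maximal proper $\prec$-filter. The \emph{$\prec$-ultrafilter space} has the topology generated by the sets $O_a=\{U:a\in U\}$, for $a\in S$.
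\end{dfn}

\section{Bases}\label{secBases}

\begin{center}
\textbf{In this section $G$ is a topological space. All bases contain $\emptyset$.}
\end{center}
Compact sets are not assumed to be Hausdorff. We write $V\Subset W$ if $V\subseteq C\subseteq W$ for some compact $C$. \emph{Locally compact} means that each point has a neighbourhood base of compact sets.

A subset of $G$ is called \emph{Hausdorff} if any two distinct points of it have disjoint neighbourhoods \emph{in $G$}. For open sets this is the usual notion. For other sets it is how the term is used in the proofs of \cite{BS19}, and Example \ref{Branching} shows that it has to be read this way. Recall that compact subsets of a Hausdorff set are relatively closed, and that locally Hausdorff spaces are $T_1$.

\subsection{Round Bases}

\begin{dfn}
A basis $S$ is \emph{closed under bounded unions} if $a\cup b\in S$ whenever $a,b,m\in S$ and $a,b\subseteq m$. It is a \emph{round basis} if, in addition, its members are Hausdorff and each $a\in S$ satisfies $a\Subset m$ for some $m\in S$.
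\end{dfn}

We order bases by inclusion. In a round basis, $a\perp b$ means $a\cap b=\emptyset$. Also $a\vee b$ exists precisely when $a\cup b\in S$, and then the two agree.

\begin{lem}\label{Covering}
Let $S$ be a basis closed under bounded unions, each member of which lies in a compact Hausdorff set. Then $G$ is locally compact and locally Hausdorff. Moreover, if $C$ is compact and $V$ and $W$ are open subsets of members of $S$, then
\[C\subseteq V\cup W\qquad\Rightarrow\qquad\exists b,c\in S\ (b\Subset V,\ c\Subset W\text{ and }C\subseteq b\cup c).\]
In particular, if $C\subseteq V$ then $C\subseteq b\Subset V$ for some $b\in S$.
\end{lem}

\begin{proof}
Open subsets of compact Hausdorff spaces are locally compact, which gives the first claim. So we can cover $C$ by finitely many $x\in S$, each with $x\Subset V$ or $x\Subset W$. Let $b$ be the union of those with $x\Subset V$, and $c$ the union of the rest.
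\end{proof}

\begin{thm}\label{Dictionary}
If $S$ is a round basis of $G$ then $G$ is locally compact and locally Hausdorff, $S$ is a basic poset and, for all $a,b\in S$,
\begin{align}
\label{precSubset}a\prec b\qquad&\Leftrightarrow\qquad a\Subset b.\\
\label{UHausdorff}a\U b\qquad&\Leftrightarrow\qquad a\cup b\text{ is Hausdorff}.
\end{align}
The map $g\mapsto U_g=\{a\in S:g\in a\}$ is a homeomorphism from $G$ onto the $\prec$-ultrafilter space of $S$.
\end{thm}

\begin{proof}
Lemma \ref{Covering} applies to $S$. Below, $C$, $K$ and $L$ always denote compact sets.
\begin{itemize}
\item[\eqref{precSubset}] Suppose $a\prec b$ and take $b\subseteq C\subseteq c\in S$. By \eqref{RB}, some $d\in S$ disjoint from $a$ satisfies $c\subseteq d\cup b$. Then $a\subseteq C\setminus d\subseteq b$, so $a\Subset b$.

Conversely, suppose $a\subseteq K\subseteq b\subseteq c\in S$ and take $c\subseteq C\subseteq m\in S$. The compact set $C\setminus b$ lies in the open set $m\setminus K$, so Lemma \ref{Covering} gives $d\in S$ between them. Then $d\perp a$ and $c\subseteq d\cup b\in S$, so $a\prec b$.

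\item[(Basic)] Only \eqref{Dist} remains to be checked. If $a'\subseteq C\subseteq a\subseteq b\cup c$ then Lemma \ref{Covering}, with $V=a\cap b$ and $W=a\cap c$, provides $b'\prec b$ and $c'\prec c$ with $a'\prec b'\cup c'\prec a$. The converse holds because $a$ is the union of all $a'\prec a$.

\item[\eqref{UHausdorff}] Suppose $a\cup b$ is Hausdorff, $a'\subseteq K\subseteq a$ and $b'\subseteq L\subseteq b$. Then $K\cap L$ is compact, so some $c\in S$ satisfies $K\cap L\subseteq c\Subset a\cap b$. This $c$ witnesses $a\U b$.

Conversely, suppose $a\U b$. It is enough to separate $g\in a\setminus b$ from $h\in b\setminus a$. Take $g\in a'\prec a$ and $h\in b'\prec b$, and let $c\prec a,b$ be given by $a\U b$. As $a'\cap b'$ is covered by the $c'\prec a',b'$, it lies in $c$. Now interpolate $c\prec a''\prec a$ and $c\prec b''\prec b$, and apply $a\U b$ to $a''$ and $b''$ to get $c\prec d\prec a,b$. Hence $a'\cap b'\subseteq K\subseteq a\cap b$ for some $K$. As $K$ is closed in $a$ and misses $g$, the sets $a'\setminus K$ and $b'$ are disjoint neighbourhoods of $g$ and $h$.

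\item[(Points)] Each $U_g$ is a proper $\prec$-filter, and $U_g\subseteq U_h$ forces $g=h$, as $G$ is $T_1$. Let $U$ be any proper $\prec$-filter and fix $m\in U$. The compact subsets of $m$ that contain a member of $U$ are closed in $m$ and have the finite intersection property. Each $u\in U$ contains one of them. So they have a common point $g$, and $U\subseteq U_g$. Thus $g\mapsto U_g$ is a bijection onto the $\prec$-ultrafilters, and it takes each $a\in S$ onto $O_a$.\qedhere
\end{itemize}
\end{proof}

\subsection{Unions}

Fix a relation $\apart$ that is open in $G\times G$, such that $g$ and $h$ have disjoint neighbourhoods whenever $g\apart h$. Call a set \emph{separated} if $g\apart h$ for all distinct $g$ and $h$ in it. Separated sets are then Hausdorff.

We use the following form of the tube lemma, due to Wallace \cite[Theorem 5.12]{Kel55}. If $C$ is compact and $R\supseteq C\times C$ is open in $G\times G$, then $W\times W\subseteq R$ for some open $W\supseteq C$.

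\begin{prp}\label{Unions}
Let $S$ be a basis of $G$ and consider these statements about $a,b\in S$.
\begin{enumerate}
\item[(i)] $a\cup b\in S$.
\item[(ii)] $a\Subset a'$ and $b\Subset b'$ for some $a',b'\in S$ with $a'\cup b'$ separated.
\item[(iii)] $a\cup b$ lies in a compact separated set.
\end{enumerate}
Then \textup{(i)}$\Leftrightarrow$\textup{(iii)} for all $a,b\in S$ if and only if $S$ is a round basis and \textup{(i)}$\Leftrightarrow$\textup{(ii)} for all $a,b\in S$.
\end{prp}

\begin{proof}
Clearly (ii)$\Rightarrow$(iii). So under either hypothesis, (ii)$\Rightarrow$(i) holds, each member of $S$ lies in a compact separated set, and $S$ is closed under bounded unions. In particular, Lemma \ref{Covering} applies. We claim that
\begin{equation}\label{Enough}
\text{every compact separated set $C$ lies in a member of $S$.}
\end{equation}

The union $R$ of $\apart$ and the diagonal is open, since it contains $a\times a$ for all $a\in S$. The tube lemma therefore gives a separated open $W\supseteq C$. The family
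\[T=\{a\in S:a\Subset a'\subseteq W\text{ for some }a'\in S\}\]
covers $W$, so it suffices to show that $T$ is closed under finite unions. Given $a,b\in T$, Lemma \ref{Covering} provides $a\Subset a''\Subset a'\subseteq W$ and $b\Subset b''\Subset b'\subseteq W$ in $S$. By (ii)$\Rightarrow$(i), both $a\cup b$ and $a''\cup b''$ are in $S$. Hence $a\cup b\in T$, proving \eqref{Enough}.

By \eqref{Enough}, $S$ is a round basis and (iii)$\Rightarrow$(i). Finally (i)$\Rightarrow$(ii), on taking $a'=b'\Supset a\cup b$. So under either hypothesis, all three statements are equivalent.
\end{proof}

\begin{dfn}
A \emph{$\cup$-basis} is a basis $S$ such that, for all $a,b\in S$,
\[a\cup b\in S\qquad\Leftrightarrow\qquad a\cup b\text{ lies in a compact Hausdorff set}.\]
\end{dfn}

Every locally compact locally Hausdorff space has one, consisting of all the open sets that lie in a compact Hausdorff set.

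\begin{cor}\label{UBases}
The $\cup$-bases are exactly the round bases that are $\U$-basic posets.
\end{cor}

\begin{proof}
Apply Proposition \ref{Unions} with $g\apart h$ meaning that $g$ and $h$ have disjoint neighbourhoods. By Theorem \ref{Dictionary}, a round basis is $\prec$-distributive, and for such a basis (i)$\Leftrightarrow$(ii) is just \eqref{UJoins}.
\end{proof}

\begin{xpl}\label{Branching}
Glue $[-1,1]$ and a copy $[-1,1]'$ along $[-1,0)$. The set $[0,1]\cup[0,1]'$ is compact, and Hausdorff in its subspace topology. If that sufficed in the definition above, some $\cup$-basis would contain $a=(0,1]\cup(0,1]'$. But any compact superset of $a$ contains both $0$ and $0'$, so there is no open Hausdorff $b\Supset a$. The basis could then not be $\succ$-round and also satisfy \eqref{precSubset}.
\end{xpl}

\section{Filters}\label{secFilters}

\begin{center}
\textbf{In this section $S$ is a basic poset.}
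\end{center}

\subsection{Prime Filters}

An \emph{ideal} is a downward closed set that contains $0$ and is closed under those binary joins that exist in $S$. It need not be directed. A filter is \emph{prime} if its complement is an ideal.

\begin{lem}\label{PrimeFilter}
If $b_0\succ b_1\succ\cdots$ and $I$ is an ideal containing no $b_n$, then some prime $\prec$-filter contains every $b_n$ and is disjoint from $I$.
\end{lem}

\begin{proof}
By Zorn's lemma, extend $I$ to an ideal $J$ that is maximal among those containing no $b_n$. Let $U=S\setminus J$, and say that $p$ \emph{meets} $q$ if $z\prec w\leq p,q$ for some $w\in S$ and $z\in U$. It suffices to show that any two elements of $U$ meet.

For fixed $p$, the elements that do not meet $p$ form a downward closed set containing $J$. This set is an ideal. Indeed, suppose that neither $x$ nor $y$ meets $p$, and $z\prec w\leq x\vee y,p$. Applying \eqref{Dist} twice gives $x''\prec x'\prec x$ and $y''\prec y'\prec y$ with
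\[z\prec x'\vee y'\prec w\qquad\text{and}\qquad z\prec x''\vee y''.\]
As $x''\prec x'\leq x,p$, we have $x''\in J$. Likewise $y''\in J$, and so $z\in J$.

By the maximality of $J$, anything that meets every $b_n$ must therefore meet every element of $U$. This applies to each $b_m$. By symmetry, each $p\in U$ then meets every $b_m$, so it applies to $p$ as well.
\end{proof}

\subsection{Representation}

\begin{thm}\label{Representation}
The $\prec$-ultrafilters of $S$ are its prime $\prec$-filters, and $a\mapsto O_a$ is an order isomorphism onto a round basis of the $\prec$-ultrafilter space. If $S$ is $\U$-basic then this is a $\cup$-basis.
\end{thm}

\begin{proof}
For now, let $G$ be the set of prime $\prec$-filters and let $O_a=\{U\in G:a\in U\}$. As filters are non-empty and directed, these sets form a basis of a topology on $G$. By primeness, $O_0=\emptyset$ and $O_{a\vee b}=O_a\cup O_b$. Whenever $a\prec b$, \eqref{Int} provides a sequence
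\begin{equation}\label{Chain}
b=b_0\succ b_1\succ b_2\succ\cdots\succ a.
\end{equation}
\begin{itemize}
\item[(Order)] Certainly $b\leq c$ implies $O_b\subseteq O_c$. If $b\nleq c$ then \eqref{App} gives $a\prec b$ with $a\nleq c$. Lemma \ref{PrimeFilter}, applied to \eqref{Chain} and $I=\down c$, produces a point of $O_b\setminus O_c$. So $a\mapsto O_a$ is an order isomorphism onto the basis, which is therefore closed under bounded unions.

\item[(Round)] Given $a\in S$, take $b\succ a$ and a sequence \eqref{Chain}. Then $K=\bigcap_nO_{b_n}$ lies between $O_a$ and $O_b$, and we claim that $K$ is compact. Given a cover of $K$ by basic open sets, let $I$ be the ideal of all $x$ such that finitely many of them cover $O_x$. No point of $K$ is disjoint from $I$. By Lemma \ref{PrimeFilter}, some $b_n$ is in $I$, which yields a finite subcover of $K$.

\item[(Hausdorff)] Take distinct $U,V\in O_m$, say with $u\in U\setminus V$. Choose $a,b\in U$ with $a\prec b\leq u,m$. By \eqref{RB}, $m\leq d\vee b$ for some $d\perp a$. As $V$ is prime and $b\notin V$, we have $d\in V$. So $O_a$ and $O_d$ are disjoint neighbourhoods of $U$ and $V$.
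\end{itemize}
Thus $(O_a)_{a\in S}$ is a round basis of $G$ isomorphic to $S$. By Theorem \ref{Dictionary}, the $\prec$-ultrafilters of $S$ are the sets $\{a:U\in O_a\}=U$, for $U\in G$. The last statement is now Corollary \ref{UBases}.
\end{proof}

\section{Functoriality}\label{secFunctoriality}

By Theorem \ref{Representation}, we lose no generality among basic posets by assuming that
\begin{center}
\textbf{$S$ and $S'$ are round bases of spaces $G$ and $G'$.}
\end{center}

\subsection{Basic Morphisms}

\begin{dfn}
A relation $\sqsubset\ \subseteq S\times S'$ is a \emph{basic morphism} if
\begin{align}
\label{Faith}\tag{Faithful}a\sqsubset0\qquad&\Rightarrow\qquad a=0.\\
\label{Aux}\tag{Auxiliarity}a\leq b\sqsubset b'\leq a'\qquad&\Rightarrow\qquad a\sqsubset a'.\\
\label{Push}\tag{Pushforward}a\prec b\sqsubset c',d'\qquad&\Rightarrow\qquad\exists b'\ (a\sqsubset b'\prec c',d').\\
\label{Pull}\tag{Pullback}a\prec b\sqsubset c'\vee d'\qquad&\Rightarrow\qquad\exists c\sqsubset c'\ \exists d\sqsubset d'\ (a\prec c\vee d).
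\end{align}
It is a \emph{basic $\vee$-morphism} if three further conditions hold: $0\sqsubset a'$ for all $a'$; $a\sqsubset a'$ and $b\sqsubset b'$ imply $a\vee b\sqsubset a'\vee b'$ when these joins exist; and $a\sqsubset a'$ whenever $b\sqsubset a'$ for all $b\prec a$.
\end{dfn}

For $U\subseteq S$, let $U^\sqsubset=\{a':a\sqsubset a'\text{ for some }a\in U\}$.

\begin{thm}\label{Morphisms}\
\begin{enumerate}
\item Any continuous $\phi:D\to G'$, where $D\subseteq G$, defines a basic $\vee$-morphism by
\begin{equation}\label{FromMap}
a\sqsubset a'\qquad\Leftrightarrow\qquad a\subseteq\phi^{-1}[a'].
\end{equation}
Moreover, $U_g^\sqsubset=U_{\phi(g)}$ if $g$ is in the interior of $D$, and $U_g^\sqsubset=\emptyset$ otherwise.
\item Any basic morphism defines a continuous map $\phi$ by $U_{\phi(g)}=U_g^\sqsubset$, on the open set $\{g:U_g^\sqsubset\neq\emptyset\}$. Moreover,
\begin{equation}\label{Closure}
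a\subseteq\phi^{-1}[a']\quad\Leftrightarrow\quad\forall b\prec a\ \exists\text{ finite }F\subseteq\{c:c\sqsubset a'\}\ (b\prec\textstyle\bigvee F).
\end{equation}
If $\sqsubset$ is a basic $\vee$-morphism then \eqref{FromMap} holds.
\end{enumerate}
\end{thm}

\begin{proof}\
\begin{enumerate}
\item Suppose $a\subseteq C\subseteq b\subseteq D$, with $C$ compact. For \eqref{Push}, apply Lemma \ref{Covering} to $\phi[C]\subseteq c'\cap d'$. For \eqref{Pull}, apply it to $C$, with $V=b\cap\phi^{-1}[c']$ and $W=b\cap\phi^{-1}[d']$. The other axioms are immediate, as joins are unions and each $a$ is the union of all $b\prec a$. The last claim holds because $a'\in U_g^\sqsubset$ says that $g$ is in the interior of $\phi^{-1}[a']$.

\item The four axioms say in turn that $U_g^\sqsubset$ omits $0$, is upward closed, is $\prec$-directed and is prime. If non-empty, it thus equals $U_{\phi(g)}$ for a unique $\phi(g)\in G'$, by Theorems \ref{Representation} and \ref{Dictionary}. Then
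\[\phi^{-1}[a']=\bigcup\{c:c\sqsubset a'\},\]
so $\phi$ is continuous with open domain. This also gives $\Leftarrow$ in \eqref{Closure}. For $\Rightarrow$, cover a compact set between $b$ and $a$ by finitely many $c\subseteq a$ with $c\sqsubset a'$. For a $\vee$-morphism, the right side of \eqref{Closure} gives $b\sqsubset a'$ for all $b\prec a$, and hence $a\sqsubset a'$.\qedhere
\end{enumerate}
\end{proof}

The argument for \eqref{Closure} likewise shows that $\phi$ is defined on all of $G$ precisely when each $b\in S$ satisfies $b\prec\bigvee F$ for some finite subset $F$ of the domain of $\sqsubset$.

\subsection{Composition}

\begin{prp}
The relational composite of basic morphisms $\sqsubset$ and $\sqsubset'$ is a basic morphism, and it induces the composite of their maps.
\end{prp}

\begin{proof}
Both \eqref{Faith} and \eqref{Aux} are clear. Given $a\prec b\sqsubset b'$, interpolate and push forward to get $a\prec f\sqsubset f'\prec b'$. Applying \eqref{Push} for $\sqsubset'$ to $f'\prec b'$ proves it for the composite. For \eqref{Pull}, apply it first for $\sqsubset'$ to $f'\prec b'$ and then for $\sqsubset$ to $a\prec f$. Finally, the composite sends $U$ to $(U^\sqsubset)^{\sqsubset'}$.
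\end{proof}

\section{Inverse Semigroups}\label{secSemigroups}

\begin{center}
\textbf{In this section $S$ is an inverse semigroup with zero.}
\end{center}
Write $\src(a)=a^{-1}a$. The natural order is given by $a\leq b\Leftrightarrow a=b\,\src(a)$. It is preserved by products and inverses, and anything below an idempotent is idempotent \cite[\S1.4]{Law98}. Hence, for each $m\in S$,
\begin{equation}\label{LocalIso}
\src:\down m\to\down\src(m)\text{ is an order isomorphism with inverse }e\mapsto me.
\end{equation}
In a conditional $\vee$-semilattice, joins in $\down m$ are joins in $S$. There \eqref{LocalIso} preserves $\vee$ as well as $\perp$, in both directions.

\begin{dfn}
Write $a\sim b$ if $ab^{-1}$ and $a^{-1}b$ are idempotent, and let
\begin{align*}
a\simeq b\qquad&\Leftrightarrow\qquad a\sim b\ \text{ and }\ a\U b.\\
a\pp b\qquad&\Leftrightarrow\qquad a\leq b\ \text{ and }\ \src(a)\prec\src(b).
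\end{align*}
A \emph{basic semigroup} is a $\prec$-distributive conditional $\vee$-semilattice in which each $a$ has some $b\qq a$. A \emph{$\simeq$-basic semigroup} is a $\prec$-distributive one in which, in place of the other two conditions,
\begin{equation}\label{SJoins}\tag{$\simeq$-Joins}
a\vee b\text{ exists}\qquad\Leftrightarrow\qquad\exists a',b'\ (a\pp a'\simeq b'\qq b).
\end{equation}
\end{dfn}

Every $\simeq$-basic semigroup is basic, by the first paragraph of the proof of Proposition \ref{Basic} with $\pp$ and $\simeq$ in place of $\prec$ and $\U$.

\begin{lem}\label{Source}
A basic semigroup is a basic poset in which $\prec$ and $\pp$ coincide. Thus the isomorphism \eqref{LocalIso} also preserves $\prec$ in both directions.
\end{lem}

\begin{proof}
Suppose $a\pp b\leq c$ and take $m\qq c$. As $\src(a)\prec\src(b)\leq\src(m)$, we have $d\perp\src(a)$ with $\src(m)\leq d\vee\src(b)$. As $\src(c)\prec\src(m)$, \eqref{Dist} gives $e\leq d,\src(m)$ with $\src(c)\leq e\vee\src(b)$. By \eqref{LocalIso}, $me\perp a$ and $c\leq me\vee b$. Hence $a\prec b$. In particular $S$ is $\succ$-round, so it is a basic poset.

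Conversely, suppose $a\prec b$ and take $c\qq b$. Choose $d\perp a$ with $c\leq d\vee b$. By \eqref{LocalIso} for $m=d\vee b$,
\[\src(d)\perp\src(a)\qquad\text{and}\qquad\src(a)\prec\src(c)\leq\src(d)\vee\src(b).\]
Identify $S$ with a round basis, by Theorem \ref{Representation}, and take a compact $C$ between $\src(a)$ and $\src(c)$. Then $\src(a)\subseteq C\setminus\src(d)\subseteq\src(b)$, so $\src(a)\prec\src(b)$, by \eqref{precSubset}.
\end{proof}

\section{Groupoids}\label{secGroupoids}

\subsection{\'Etale Bases}

\begin{center}
\textbf{In this subsection $G$ is a groupoid equipped with a topology.}
\end{center}
Write $\src(g)=g^{-1}g$ and $\rng(g)=gg^{-1}$. We call $G$ \emph{\'etale} if its product and inverse are continuous and $\src$ is a local homeomorphism. A \emph{bisection} is a set $B$ on which $\src$ and $\rng$ are injective. It is \emph{bi-Hausdorff} if $B^{-1}B=\src[B]$ and $BB^{-1}=\rng[B]$ are Hausdorff.

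The bisections form an inverse semigroup whose idempotents are the sets of units. Its natural order is therefore inclusion, and $a\sim b$ means that $a\cup b$ is a bisection.

\begin{dfn}
An \emph{\'etale basis} is a basis $S$ of bisections that is closed under products and inverses. It is a \emph{$\cup$-\'etale basis} if, for all $a,b\in S$,
\[a\cup b\in S\qquad\Leftrightarrow\qquad a\cup b\text{ lies in a compact bi-Hausdorff bisection}.\]
\end{dfn}

\begin{thm}\label{EtaleBases}
If $S$ is an \'etale basis then $G$ is \'etale and, whenever $gh$ is defined,
\begin{equation}\label{Ugh}
U_{gh}=(U_gU_h)^\leq.
\end{equation}
Moreover, $S$ is $\cup$-\'etale if and only if it is a round basis and a $\simeq$-basic semigroup.
\end{thm}

\begin{proof}
Inversion permutes $S$, so it is continuous. If $gh\in m\in S$ and $g\in a\in S$, then $h\in a^{-1}m\in S$ and $a(a^{-1}m)\subseteq m$. This proves that the product is continuous, and also gives $\subseteq$ in \eqref{Ugh}, the other inclusion being clear. The maps $\src$ and $\rng$ are then continuous, and they are open because $a^{-1}a,aa^{-1}\in S$ for all $a\in S$. So they take open bisections homeomorphically onto open sets, and $G$ is \'etale.

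It follows that an open bisection is bi-Hausdorff precisely when it is Hausdorff. It also follows that, for $a\subseteq b$ in $S$, we have $a\Subset b$ precisely when $a^{-1}a\Subset b^{-1}b$. If $S$ is a round basis, Theorem \ref{Dictionary} therefore shows that $S$ is $\prec$-distributive, that $\pp$ is $\Subset$, and that $a\simeq b$ means $a\cup b$ is a bi-Hausdorff bisection.

Now let $g\apart h$ mean that $\src(g)$ and $\src(h)$ have disjoint neighbourhoods, and so do $\rng(g)$ and $\rng(h)$. By continuity, $\apart$ is open and $g\apart h$ implies that $g$ and $h$ have disjoint neighbourhoods. The separated sets are the bi-Hausdorff bisections. So in Proposition \ref{Unions}, (i)$\Leftrightarrow$(iii) says that $S$ is $\cup$-\'etale, while for a round basis (i)$\Leftrightarrow$(ii) is \eqref{SJoins}.
\end{proof}

\subsection{Ultrafilter Groupoids}

The filters of an inverse semigroup form a semigroup under $U\cdot V=(UV)^\leq$, with the involution $U\mapsto U^{-1}$ reversing products. Also $U\cdot U^{-1}\cdot U=U$, because $u=uu^{-1}u$ and $uv^{-1}w\geq x$ whenever $x\leq u,v,w$. Let $\src(U)=U^{-1}\cdot U$ and $\rng(U)=U\cdot U^{-1}$. These are fixed by $\src$ and $\rng$, and $\src(U)=\rng(V)$ implies
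\begin{equation}\label{SourceProduct}
\src(U\cdot V)=V^{-1}\cdot\rng(V)\cdot V=\src(V)\qquad\text{and likewise}\qquad\rng(U\cdot V)=\rng(U).
\end{equation}
So restricting the product to pairs with $\src(U)=\rng(V)$ makes the filters a groupoid.

\begin{thm}\label{SemigroupRep}
The $\prec$-ultrafilters of a basic semigroup $S$ form a subgroupoid $G$ of the groupoid of filters. It is \'etale, locally compact and locally Hausdorff, and $a\mapsto O_a$ is a semigroup isomorphism onto a round \'etale basis of $G$. If $S$ is $\simeq$-basic then this basis is $\cup$-\'etale.
\end{thm}

\begin{proof}
Intersecting with $\down m$ identifies the filters containing $m$ with the filters of $\down m$, the inverse being upward closure. This respects inclusion, properness and being a $\prec$-filter, in both directions. As
\[\src(U)=\{\src(u):u\in U\cap\down m\}^\leq\qquad\text{whenever }m\in U,\]
Lemma \ref{Source} shows that $\src$ is a bijection from the filters containing $m$ to those containing $\src(m)$ that respects the same three things. Consequently
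\begin{equation}\label{Transfer}
U\in G\ \Leftrightarrow\ \src(U)\in G,\qquad\text{and}\qquad\src:O_m\to O_{\src(m)}\text{ is a bijection}.
\end{equation}

By \eqref{SourceProduct} and \eqref{Transfer}, $G$ is closed under the groupoid product. Inversion is an order automorphism of $S$, so $G$ is closed under inverses and $O_a^{-1}=O_{a^{-1}}$. By \eqref{Transfer} for $a$ and $a^{-1}$, each $O_a$ is a bisection.

Clearly $O_aO_b\subseteq O_{ab}$. Conversely, let $W\in O_{ab}$. As $\src(ab)\leq\src(b)$, we have $\src(W)\in O_{\src(b)}$, so \eqref{Transfer} gives $V\in O_b$ with $\src(V)=\src(W)$. Then $U=W\cdot V^{-1}\in G$ contains $abb^{-1}\leq a$, and $W=U\cdot V\in O_aO_b$.

By Lemma \ref{Source} and Theorem \ref{Representation}, $a\mapsto O_a$ is thus an isomorphism onto a round \'etale basis. Theorems \ref{Dictionary} and \ref{EtaleBases} give the remaining claims.
\end{proof}

\begin{cor}\label{Recovery}
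If $S$ is a $\cup$-\'etale basis of $G$, then $g\mapsto U_g$ is an isomorphism of topological groupoids from $G$ onto the $\prec$-ultrafilter groupoid of $S$.
\end{cor}

\begin{proof}
The map is a homeomorphism, by Theorems \ref{EtaleBases} and \ref{Dictionary}. It clearly preserves inverses, and it preserves products by \eqref{Ugh}. In particular $\src(U_g)=U_{\src(g)}$ and $\rng(U_h)=U_{\rng(h)}$, so $U_g$ and $U_h$ are composable only if $g$ and $h$ are.
\end{proof}

\subsection{Functors}

A \emph{partial functor} is a product preserving map defined on a subgroupoid. A relation $\sqsubset$ \emph{preserves products and inverses} if $a\sqsubset a'$ and $b\sqsubset b'$ imply $ab\sqsubset a'b'$ and $a^{-1}\sqsubset a'^{-1}$.

\begin{prp}\label{Functors}
Let $S$ and $S'$ be round \'etale bases. In Theorem \ref{Morphisms}, a continuous partial functor defines a relation that preserves products and inverses, and any basic morphism that preserves them defines a partial functor.
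\end{prp}

\begin{proof}
The first claim is immediate from \eqref{FromMap}. For the second, the domain $D$ of $\phi$ is clearly closed under inverses. Take composable $g,h\in D$ and any $a'\in U_{\phi(g)}$ and $b'\in U_{\phi(h)}$. Then $g\in a\sqsubset a'$ and $h\in b\sqsubset b'$ for some $a,b\in S$, so $gh\in ab\sqsubset a'b'$. Hence $gh\in D$ and $\phi(gh)=xy$, with $x\in a'$ and $y\in b'$. As $a'$ and $b'$ are bisections, $x$ and $y$ are unique, so they do not change when $a'$ and $b'$ shrink. As $G'$ is $T_1$, we conclude that $x=\phi(g)$ and $y=\phi(h)$.
\end{proof}

\begin{thebibliography}{LMS13}

\bibitem[Bic21]{Bic21}
T.~Bice. Gr\"atzer-Hofmann-Lawson-Jung-S\"underhauf duality. \emph{Algebra Universalis} 82 (2021), Paper No.~35. arXiv:2002.09873.

\bibitem[BS19a]{BS19}
T.~Bice and C.~Starling. General non-commutative locally compact locally Hausdorff Stone duality. \emph{Adv. Math.} 341 (2019), 40--91. arXiv:1803.00394.

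\bibitem[BS19b]{BS21}
T.~Bice and C.~Starling. Locally Hausdorff tight groupoids generalised. arXiv:1912.03774, 2019.

\bibitem[Exe10]{Exe10}
R.~Exel. Reconstructing a totally disconnected groupoid from its ample semigroup. \emph{Proc. Amer. Math. Soc.} 138 (2010), 2991--3001.

\bibitem[HL78]{HL78}
K.~H.~Hofmann and J.~D.~Lawson. The spectral theory of distributive continuous lattices. \emph{Trans. Amer. Math. Soc.} 246 (1978), 285--310.

\bibitem[Kel55]{Kel55}
J.~L.~Kelley. \emph{General Topology}. Van Nostrand, 1955.

\bibitem[Law98]{Law98}
M.~V.~Lawson. \emph{Inverse Semigroups: The Theory of Partial Symmetries}. World Scientific, 1998.

\bibitem[Law12]{Law12}
M.~V.~Lawson. Non-commutative Stone duality: inverse semigroups, topological groupoids and C*-algebras. \emph{Internat. J. Algebra Comput.} 22 (2012). arXiv:1104.1054.

\bibitem[Len08]{Len08}
D.~H.~Lenz. On an order-based construction of a topological groupoid from an inverse semigroup. \emph{Proc. Edinb. Math. Soc.} 51 (2008), 387--406.

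\bibitem[LL13]{LL13}
M.~V.~Lawson and D.~H.~Lenz. Pseudogroups and their \'etale groupoids. \emph{Adv. Math.} 244 (2013), 117--170. arXiv:1107.5511.

\bibitem[LMS13]{LMS13}
M.~V.~Lawson, S.~W.~Margolis and B.~Steinberg. The \'etale groupoid of an inverse semigroup as a groupoid of filters. \emph{J. Aust. Math. Soc.} 94 (2013), 234--256. arXiv:1106.5198.

\bibitem[Man70]{Man70}
M.~Mandelker. Relative annihilators in lattices. \emph{Duke Math. J.} 37 (1970), 377--386.

\bibitem[Res07]{Res07}
P.~Resende. \'Etale groupoids and their quantales. \emph{Adv. Math.} 208 (2007), 147--209.

\bibitem[Sto36]{Sto36}
M.~H.~Stone. The theory of representations for Boolean algebras. \emph{Trans. Amer. Math. Soc.} 40 (1936), 37--111.

\end{thebibliography}

\end{document}
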